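\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\oT}{\overline T}

\begin{document}

\title{Simple $C^*$-Algebras with a Regular MASA and no Cartan MASA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitts has asked whether a $C^*$-algebra with a pseudo-Cartan subalgebra must contain a Cartan MASA. We show that it need not, even when it is simple. We construct two unital, separable, simple and exact $C^*$-algebras with regular MASAs, one purely infinite and one with a unique trace. Neither is stably isomorphic to a $C^*$-algebra with a Cartan MASA, or to the reduced or full $C^*$-algebra of any twisted \'etale groupoid. The purely infinite example is nevertheless the essential $C^*$-algebra of an ample groupoid.

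The proof determines the non-injective representations of these algebras: they all come from one free Araki--Woods factor of type~III. We also give a nuclear, non-simple counterexample, and end with some questions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cartan MASA supplies coordinates for a $C^*$-algebra. By Renault's theorem \cite{Renault}, which extends work of Kumjian \cite{KumjianDiag}, a separable $C^*$-algebra containing one is the reduced $C^*$-algebra of a twist over a Hausdorff \'etale groupoid. Such coordinates are often available. Li found them in every classifiable simple $C^*$-algebra \cite{Li}, and Evington and Sibbel have recently shown that the MASA can be taken to be a $C^*$-diagonal \cite{ES}.

A Cartan MASA is a regular MASA which is the range of a faithful conditional expectation. Many natural regular MASAs, such as those coming from groupoids of germs, have no expectation. This led to the theory of essential groupoid $C^*$-algebras \cite{EP,KM} and to Pitts's \emph{pseudo-Cartan inclusions} \cite{Pitts}, which are the regular inclusions having a Cartan envelope. A simple unital $C^*$-algebra has a pseudo-Cartan subalgebra exactly when it has a regular MASA.

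These theories cover more inclusions than Renault's does. Whether they cover more \emph{algebras} is a different matter, because an algebra may have a Cartan MASA unrelated to the subalgebra one started with. Question~8.1 of \cite{Pitts} asks whether a $C^*$-algebra with a pseudo-Cartan subalgebra must contain a Cartan MASA. Pitts expects a negative answer and proposes looking for a simple counterexample among reduced group $C^*$-algebras.

The difficulty is to exclude every Cartan MASA without excluding every regular MASA. Li and Renault showed that $C^*_r(\mathbb F_n)$ has no Cartan MASA by applying strong solidity in the trace representation \cite{LR}, but strong solidity rules out regular MASAs there as well. The algebra $\B(\ell^2)$ is not a twisted groupoid $C^*$-algebra \cite{BGP}, but it too has no regular MASA (see \cite[Section~4.1]{Pitts}). Our main result separates the two notions.

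\begin{theorem}\label{main}
There are unital, separable, simple and exact $C^*$-algebras $\C_\infty$ and $\C_1$, where $\C_\infty$ is purely infinite and $\C_1$ has a unique tracial state, such that for $\C\in\{\C_\infty,\C_1\}$:
\begin{enumerate}
\item $\C$ contains a regular MASA $\D$, so that $(\C,\D)$ is a pseudo-Cartan inclusion;
\item no separable $C^*$-algebra Morita equivalent to $\C$ contains a Cartan MASA;
\item $\C$ is not Morita equivalent to the reduced or full $C^*$-algebra of any twist over a second countable \'etale groupoid, Hausdorff or not.
\end{enumerate}
\end{theorem}

The algebra $\C_\infty$ is the essential $C^*$-algebra of a minimal, effective, ample groupoid (Corollary~\ref{ess}). Thus the essential construction produces simple $C^*$-algebras which the reduced and full constructions cannot produce from any \'etale groupoid.

The idea is as follows. In a reduced groupoid $C^*$-algebra, each isotropy group has a regular representation, and this carries a trace. For a regular MASA, an isotropy group may act only through quasi-regular representations. If the subgroup involved is commensurated in a non-unimodular way, a quasi-regular representation can generate a factor of type~III. We arrange for this factor to be strongly solid, and for it to be the \emph{only} source of non-nuclearity.

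Section~\ref{found} fixes terminology and lists the results we quote. Section~\ref{temp} shows that a tempered representation of a closed group of tree automorphisms generates an injective von Neumann algebra as soon as it is disjoint from the regular representation. The argument combines the Akemann--Ostrand property \cite{AO,Skandalis}, familiar from Ozawa's work on solidity \cite{Ozawa}, with results of Haagerup and Pisier on tensor norms. We know of no published reference for the statement.

Section~\ref{tree} applies this to a group modelled on Le Boudec's groups with almost prescribed local action \cite{LB}. The use of disjointly supported elements there resembles that in \cite{HO}, and type~III factors from non-unimodular groups acting on trees appear in \cite{Raum}. Section~\ref{obs} contains the obstruction to groupoid models. It is in the spirit of \cite{LR}; for von Neumann algebras without groupoid models, see Donvil and Vaes \cite{DV}. Section~\ref{simple} passes to simple algebras, using constructions of Kumjian \cite{KumjianCP} and Dadarlat \cite{Dadarlat}.

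The algebras of Theorem~\ref{main} are not nuclear. Section~\ref{apps} gives a nuclear counterexample which is not simple. We do not settle the case of algebras that are both simple and nuclear; see Section~\ref{ques}.

\section{Foundations}\label{found}

\subsection{Terminology and Notation}
Representations are non-degenerate and act on separable Hilbert spaces. A \emph{normalizer} of a subalgebra $\D\subseteq\C$ is an element $v$ with $v\D v^*\cup v^*\D v\subseteq\D$, and $\D$ is \emph{regular} if its normalizers have dense span. A regular inclusion is \emph{pseudo-Cartan} if the relative commutant $\D^c$ is abelian, and both $\D\subseteq\D^c$ and $\D^c\subseteq\C$ have the ideal intersection property \cite[Section~4.1]{Pitts}.

An operator on $\ell^2(\Omega)$ is \emph{monomial} if its matrix has at most one non-zero entry in each row and each column.

\begin{lemma}\label{mono}
Let $\C\subseteq\B(\ell^2(\Omega))$ be a unital $C^*$-algebra which is the closed span of monomial operators. Suppose $\D:=\C\cap\ell^\infty(\Omega)$ separates the points of $\Omega$. Then $\D$ is a regular MASA in $\C$. If $\C$ is simple, $(\C,\D)$ is pseudo-Cartan.
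\end{lemma}
\begin{proof}
The commutant of $\D$ in $\B(\ell^2(\Omega))$ is $\ell^\infty(\Omega)$, so $\D^c=\D$. A monomial element of $\C$ normalizes both $\ell^\infty(\Omega)$ and $\C$, hence $\D$. When $\C$ is simple the ideal intersection property is automatic.
\end{proof}

\subsection{Quoted Results}
We use freely that a separable $C^*$-algebra is nuclear if and only if all its representations generate injective von Neumann algebras.

For a locally finite tree $T$ with metric $d$, let $\oT$ be the compact space consisting of the vertices and the ends.

\begin{fact}[{\cite[Sections~5.2 and~12.3]{BO}, \cite{AD}}]\label{Ftree}
Let $T$ be a locally finite tree.
\begin{enumerate}
\item Suppose a locally compact group $H$ acts continuously on $T$ with amenable vertex stabilizers. If a compact $H$-space $Z$ has a continuous equivariant map to $\oT$, then $H$ acts amenably on $Z$. In particular $C(Z)\rtimes H=C(Z)\rtimes_rH$ is nuclear.
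\item For $0<r<1$ the kernel $r^{d(v,w)}$ is positive definite. The indicator function of $\{d(v,w)=k\}$ is a Schur multiplier of norm at most $2(k+1)$.
\end{enumerate}
\end{fact}

For a tuple $x=(x_1,\dots,x_n)$ in a $C^*$-algebra $A$, put $t(x):=\sum_i x_i\otimes\bar x_i\in A\odot\bar A$. If $M$ is a von Neumann algebra in standard form with conjugation $J$, and $x\in M^n$, put $t_M(x):=\sum_i x_iJx_iJ$.

\begin{fact}[Haagerup and Pisier, {\cite[Chapters~22 and~23]{Pisier}}]\label{FHP}
For every von Neumann algebra $M$ and every tuple $x$ in $M$, $\norm{t(x)}_{\max}=\norm{t_M(x)}$. The algebra $M$ is injective if and only if $\norm{t(x)}_{\max}=\norm{t(x)}_{\min}$ for every tuple $x$ in $M$.
\end{fact}

\begin{fact}[{\cite[Sections~3.6 and~9.4]{BO}}]\label{Floc}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item If $A\subseteq L$ and the inclusion $A\to A^{**}$ extends to a contractive completely positive map on $L$, then $A\otimes_{\max}Q\subseteq L\otimes_{\max}Q$ for every $C^*$-algebra $Q$.
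\item If $A$ is exact, it is locally reflexive: the inclusion of a finite dimensional subspace of $A^{**}$ is a point-weak$^*$ limit of complete contractions into $A$.
\end{enumerate}
\end{fact}

Let $\psi$ be the normal state on $\B(\ell^2)$ with density $\operatorname{diag}(\frac12,\frac14,\frac18,\dots)$. Throughout, $N$ is the free product
\[N:=(\B(\ell^2),\psi)*(L(\bbZ),\tau).\]
Each free factor has a state-preserving anti-automorphism, so $N\cong N^{\mathrm{op}}$.

\begin{fact}[\cite{Shl,BHV}]\label{FN}
The algebra $N$ is a free Araki--Woods factor. It is non-injective and of type $\mathrm{III}_{1/2}$. It is strongly solid: if $Q\subseteq N$ is diffuse, injective, and the range of a faithful normal conditional expectation, then the unitaries normalizing $Q$ generate an injective algebra.
\end{fact}

\subsection{Property (N)}
\begin{definition}
A von Neumann algebra with separable predual is \emph{$N$-split} if it is isomorphic to $R$ or to $R\oplus N$, where $R$ is injective (possibly zero). A separable $C^*$-algebra has \emph{property \textup{(N)}} if each of its representations generates an $N$-split algebra.
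\end{definition}

\begin{lemma}\label{perm}
\begin{enumerate}
\item Let $e$ be a projection with central support $z$ in a von Neumann algebra $M$ with separable predual. If $eMe$ is $N$-split and $(1-z)M$ is injective, then $M$ is $N$-split.
\item Property \textup{(N)} is preserved by Morita equivalence of separable $C^*$-algebras. It passes from $A/I$ to $A$ when $I$ is a nuclear ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
As $N$ is a type~III factor, $N\bar\otimes\B(\ell^2)$ and all non-zero corners of $N$ are isomorphic to $N$. So $M$ is $N$-split if and only if $M\bar\otimes\B(\ell^2)$ is. This gives Morita invariance, and also (1), since $zM$ and $eMe$ are stably isomorphic. The last statement follows from $A^{**}=I^{**}\oplus(A/I)^{**}$.
\end{proof}

\section{Tempered Representations of Groups Acting on Trees}\label{temp}

In this section $G$ is a closed subgroup of the automorphism group of a locally finite tree $T$, and $o$ is a vertex. Write $A:=C^*_r(G)$ and $L:=L(G)$. These act on $L^2(G)$, which is the standard form of $L$, and $JAJ$ is generated by the right convolution operators $R(b)$, $b\in C_c(G)$. By Fact~\ref{Ftree}, $A$ is a subalgebra of the nuclear algebra $C(\oT)\rtimes G$, so $A$ is exact.

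\begin{lemma}\label{AO}
For every tuple $a$ in $A$, the essential norm of $t_L(a)$ is at most $\norm{t(a)}_{\min}$.
\end{lemma}
\begin{proof}
Let $f\in C(\oT)$ act on $L^2(G)$ as multiplication by $g\mapsto f(go)$. Together with $\lambda$ this gives a covariant representation, so the image $\mathcal N\supseteq A$ of $C(\oT)\rtimes G$ is nuclear.

Suppose $f$ is locally constant. For each $k$, only finitely many pairs of vertices satisfy $d(v,w)\le k$ and $f(v)\ne f(w)$. The map $g\mapsto go$ is proper, so $[f,R(b)]$ has a bounded and compactly supported integral kernel for $b\in C_c(G)$. Hence $\mathcal N$ commutes with $JAJ$ modulo the compact operators. By nuclearity, $y\otimes\bar a\mapsto yJaJ$ defines a $*$-homomorphism from $\mathcal N\otimes_{\min}\bar A$ to the Calkin algebra. Now restrict it to $A\otimes_{\min}\bar A$.
\end{proof}

\begin{lemma}\label{maxinj}
For every tuple $a$ in $A$, the norm of $t(a)$ in $A\otimes_{\max}\bar A$ equals $\norm{t_L(a)}$.
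\end{lemma}
\begin{proof}
By Fact~\ref{Ftree}(2), the indicator function of the compact set $S_k:=\{g:d(o,go)=k\}$ is a Herz--Schur multiplier. It defines a normal map $m_k$ on $L$ with $\norm{m_k}\le2(k+1)$. The norm convergent sum $m^{(r)}:=\sum_kr^km_k$ is unital and completely positive.

For a compact open subgroup $U$ fixing $o$, let $p_U\in A$ be the projection which averages over $U$. The normal map $y\mapsto p_Um_k(y)p_U$ sends each $\lambda(g)$ into the finite dimensional space of convolution operators by $U$-biinvariant functions supported in $S_k$. It therefore sends all of $L$ there. It follows that $y\mapsto p_Um^{(r)}(y)p_U$ is a contractive completely positive map of $L$ into $A$.

As $r\to1$ and $U$ shrinks, these maps converge to the identity pointwise on $A$. A point-weak$^*$ cluster point extends $A\to A^{**}$ to $L$. Applying Fact~\ref{Floc}(1) in each variable gives $A\otimes_{\max}\bar A\subseteq L\otimes_{\max}\bar L$, and Fact~\ref{FHP} finishes the proof.
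\end{proof}

\begin{theorem}\label{tempered}
If a representation $\rho$ of $C^*_r(G)$ is disjoint from $\lambda$, then $M:=\rho(C^*_r(G))''$ is injective.
\end{theorem}
\begin{proof}
Identify $M$ with $zA^{**}$ for a central projection $z$, and put $M$ in standard form. We first show that for every tuple $a$ in $A$,
\begin{equation}\label{key}
\norm{t_M(\rho(a))}\le\norm{t(a)}_{\min}.
\end{equation}
Choose a net of positive contractions $e_\alpha\in A$ converging $\sigma$-strongly to $z$. Then $\rho(e_\alpha)\to1$ strongly, while disjointness gives $e_\alpha\to0$ strongly on $L^2(G)$. Put $b^\alpha:=(e_\alpha a_ie_\alpha)_i$ and $f_\alpha:=e_\alpha Je_\alpha J$. By Lemma~\ref{maxinj},
\[\norm{t_M(\rho(b^\alpha))}\le\norm{t(b^\alpha)}_{\max}=\norm{t_L(b^\alpha)}=\norm{f_\alpha\,t_L(a)\,f_\alpha}.\]
The operators on the left converge strongly to $t_M(\rho(a))$. The contractions $f_\alpha$ converge strongly to $0$, so the upper limit of the right side is at most the essential norm of $t_L(a)$. Lemma~\ref{AO} now gives \eqref{key}.

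Next let $x$ be a tuple in $M$. By Fact~\ref{Floc}(2), there are complete contractions $\phi_\beta:\operatorname{span}\{x_i\}\to A$ with $\phi_\beta(x_i)\to x_i$ weak$^*$. After taking convex combinations, the convergence is $\sigma$-strong. With $a^\beta:=(\phi_\beta(x_i))_i$, inequality \eqref{key} yields
\[\norm{t_M(x)}\le\liminf_\beta\norm{t_M(\rho(a^\beta))}\le\sup_\beta\norm{t(a^\beta)}_{\min}\le\norm{t(x)}_{\min}.\]
By Fact~\ref{FHP}, $M$ is injective.
\end{proof}

\section{A Quasi-Regular $C^*$-Algebra with Property (N)}\label{tree}

\subsection{The Tree and its Groups}
From now on $T$ is the $5$-regular tree whose edges are directed and coloured red or blue as follows. At each vertex there is one incoming red edge (from its \emph{parent}), two outgoing red edges (to its \emph{children}), one incoming blue edge and one outgoing blue edge. Let $X$ be the vertex set and fix $o\in X$. Let $G$ be the group of automorphisms preserving colours and directions, and let $K$ be the stabilizer of $o$.

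A step from $v$ to a neighbour $w$ has one of four \emph{types}, given by its colour and direction. The vertices closer to $w$ than to $v$ form a \emph{half-tree at $v$}, to which we assign the same type. Half-trees of the same type are isomorphic. Hence $G$ is transitive on $X$, and $K$ is transitive on the non-backtracking paths from $o$ having a given sequence of types.

For each vertex $v$, call one of its children the \emph{left} child, subject to one rule: if the neighbour of $v$ in the direction of $o$ is a child of $v$, it is the left one. Say that $g\in G$ is \emph{good at $v$} if it maps the left child of $v$ to the left child of $gv$. Define
\[\Gamma:=\{g\in G: g\text{ is good at all but finitely many vertices}\}.\]
This is a subgroup. For a half-tree $H$, let $\Gamma_H$ consist of the elements of $\Gamma$ fixing every vertex outside $H$.

\begin{lemma}\label{group}
\begin{enumerate}
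\item $\Gamma$ is countable and dense in $G$, and its vertex stabilizers are locally finite.
\item If $c$ is a child of $v$, the stabilizer $\Gamma_c$ is generated by the five groups $\Gamma_H$, where $H$ is a half-tree at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of $G$ is determined by the image of $o$ and the set of vertices at which it is not good. So $\Gamma$ is countable. The elements which fix $o$ and are good outside a given ball about $o$ form a finite subgroup, so $\Gamma_o$ is locally finite.

Let $H$ and $H'$ be half-trees of the same type, neither containing $o$. Working outwards from their roots and using the rule for left children, we obtain an isomorphism $H\to H'$ which is good at every vertex. Given $g\in G$, take any finite subtree $F$ containing $o$ and $g^{-1}o$. On each half-tree $H$ complementary to $F$, replace $g$ by this isomorphism $H\to gH$. The result lies in $\Gamma$ and agrees with $g$ on $F$. Thus $\Gamma$ is dense. In particular it is transitive, so all vertex stabilizers are conjugate to $\Gamma_o$.

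(2) An element of $G$ fixes $c$ if and only if it fixes $v$ and all five neighbours of $v$. Such an element of $\Gamma$ is the product of its restrictions to the five half-trees at $v$, and these restrictions lie in $\Gamma$.
\end{proof}

Let $\pi$ be the permutation representation of $G$ on $\ell^2(X)$, and put
\[B:=C^*(\pi(\Gamma))\subseteq\B(\ell^2(X)).\]
We identify $\Gamma$ with $\pi(\Gamma)$. The algebra $B$ is the closed span of monomial unitaries. It lies in the image of $C(\oT)\rtimes\Gamma$ on $\ell^2(X)$, so it is exact by Fact~\ref{Ftree}.

\subsection{The Spherical Corner}
\begin{lemma}\label{corner}
We have $p_KL(G)p_K\cong N$, and $B$ is not nuclear.
\end{lemma}
\begin{proof}
Identify $\ell^2(X)$ with the range of $Jp_KJ$ in $L^2(G)$. Then $\M:=\pi(G)'$ is $J(p_KL(G)p_K)J$, so it suffices for the first statement to show $\M\cong N$.

The algebra $\M$ is the weakly closed span of the compressions of right translations. Each compression is a multiple of an operator $A_w$ which sums over the endpoints of the non-backtracking paths with a given sequence of types $w$. Define
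\[V\delta_v:=2^{-1/2}(\delta_{c_1}+\delta_{c_2}),\qquad u\delta_v:=\delta_{v^+},\]
where $c_1,c_2$ are the children of $v$, and $v^+$ is the endpoint of its outgoing blue edge. The one-step operators $A_w$ are multiples of $V,V^*,u,u^*$. A product of one-step operators following $w$ is $A_w$ plus a combination of operators $A_{w'}$ with $w'$ shorter. By induction, $V$ and $u$ generate $\M$.

The vector state $\omega$ at $\delta_o$ is faithful on $\M$, because $\delta_o$ is cyclic for $G$. The unitary $u$ satisfies $\omega(u^k)=0$ for $k\ne0$. The operator $V$ is an isometry with $\norm{V^{*k}\delta_v}^2=2^{-k}$, so it is a multiple of the unilateral shift. Moreover $\omega(V^kV^{*l})=\delta_{kl}2^{-k}$. Thus $(W^*(V),\omega)\cong(\B(\ell^2),\psi)$ and $(W^*(u),\omega)\cong(L(\bbZ),\tau)$.

A $*$-polynomial in $V$, or in $u$, which is annihilated by $\omega$ has zero diagonal, by $G$-invariance. It therefore moves each vertex to other vertices in the same red, respectively blue, component. In a tree, an alternating sequence of such moves cannot return to its starting point. So $V$ and $u$ are $*$-free, and $\M\cong N$.

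Finally, $\Gamma$ is dense in $G$, so $B''=\M'$. This algebra is not injective.
\end{proof}

\subsection{The Representations of $B$}
\begin{theorem}\label{BN}
The algebra $B$ has property \textup{(N)}.
\end{theorem}
\begin{proof}
Let $\sigma$ be a representation of $B$ on $\mathcal H$ and put $M:=\sigma(B)''$. For a half-tree $H$, let $q_H\in M$ be the projection onto the closed span of the ranges of $1-\sigma(g)$, $g\in\Gamma_H$. This is the orthogonal complement of the $\Gamma_H$-fixed vectors. Clearly $q_H$ increases with $H$, and $\sigma(g)q_H\sigma(g)^*=q_{gH}$.

If $H$ and $H'$ are disjoint, then $(1-g)(1-h)=0$ in $B$ for $g\in\Gamma_H$ and $h\in\Gamma_{H'}$. Hence $q_Hq_{H'}=0$. By Lemma~\ref{group}(2),
\[p_v:=1-\sum_{H\text{ at }v}q_H\]
is the projection onto the vectors fixed by the stabilizer of a child of $v$. The projection $z:=\bigvee_vp_v$ belongs to $M$ and commutes with $\sigma(\Gamma)$, so it is central. We treat the two summands separately.

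\textsc{Case 1: $z=0$.} Let $H$ be the half-tree at $v$ containing the neighbour $w$. Its complement $\bar H$ is a half-tree at $w$, and the other four half-trees $H_1,\dots,H_4$ at $w$ lie in $H$. Since $p_w=0$,
\[1=q_{\bar H}+\sum_iq_{H_i}\le q_{\bar H}+q_H\le1.\]
Thus $q_H=\sum_iq_{H_i}$ and $q_H+q_{\bar H}=1$. It follows that there is a unital $*$-homomorphism $C(\partial T)\to M$ sending the indicator function of the set of ends of $H$ to $q_H$. It is $\Gamma$-covariant. So $M$ is generated by a representation of $C(\partial T)\rtimes\Gamma$, which is nuclear by Lemma~\ref{group}(1) and Fact~\ref{Ftree}. Hence $M$ is injective.

\textsc{Case 2: $z=1$.} The vectors $\xi$ fixed by $\Gamma\cap U$, for some open subgroup $U\subseteq G$, form a dense invariant subspace. For such $\xi$ and $g\in G$, set $\bar\sigma(g)\xi:=\sigma(\gamma)\xi$, where $\gamma$ is any element of $\Gamma\cap gU$. This defines a continuous unitary representation $\bar\sigma$ of $G$ which extends $\sigma$ and generates $M$. The projection $\bar\sigma(p_K)$ is conjugate to each $p_v$, so its central support is $1$.

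We claim that $\bar\sigma$ factors through $C^*_r(G)$. By Arveson's theorem, $\sigma$ extends to a unital completely positive map $\Phi:\B(\ell^2(X))\to\B(\mathcal H)$. Since $B$ lies in the multiplicative domain of $\Phi$, the restriction of $\Phi$ to $C(\oT)\subseteq\ell^\infty(X)$ is $\Gamma$-equivariant. By continuity it is $G$-equivariant. Its Stinespring dilation is therefore a covariant representation of $(C(\oT),G)$ whose restriction to $G$ contains $\bar\sigma$. The claim follows because $C(\oT)\rtimes G=C(\oT)\rtimes_rG$.

Now write $M=M_0\oplus M_1$, where $M_1$ is a normal quotient of $L(G)$ and $M_0$ is generated by the part of $\bar\sigma$ disjoint from $\lambda$. Theorem~\ref{tempered} shows that $M_0$ is injective. The image of $p_K$ has full central support in $M_1$. By Lemma~\ref{corner} the corresponding corner is $0$ or $N$. So $M$ is $N$-split by Lemma~\ref{perm}.
\end{proof}

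\section{Groupoid $C^*$-Algebras with Property (N)}\label{obs}

Let $\Sigma$ be a twist over a second countable \'etale groupoid $\G$. The unit space $\G^{(0)}$ is locally compact and Hausdorff, but $\G$ need not be Hausdorff. Let $A$ be the completion of the convolution algebra in any $C^*$-norm which dominates the reduced norm.

A quasi-invariant probability measure $\mu$ on $\G^{(0)}$ gives a regular representation of $A$ on $L^2(\G,\Sigma,\mu)$. It generates the von Neumann algebra $M_\mu$ of the twisted measured groupoid. We recall two standard facts about it. First, there is a faithful normal conditional expectation $E$ of $M_\mu$ onto $D_\mu:=L^\infty(\G^{(0)},\mu)$. Second, Borel bisections give partial isometries $v$ which normalize $D_\mu$, satisfy $E(vyv^*)=vE(y)v^*$, and have weakly dense span.

The next lemma is the familiar averaging argument for amenable measured groupoids \cite[Chapter~6]{ADR}. We give the proof to show that neither the twist nor the Hausdorff property plays a role.

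\begin{lemma}\label{avg}
If $A$ is not nuclear, then $M_\mu$ is non-injective for some $\mu$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a representation of $A$ with $\sigma(A)''$ non-injective. Diagonalize $\sigma(C_0(\G^{(0)}))$, writing the Hilbert space as $\int^\oplus\mathcal H_x\,d\mu(x)$.

Cover $\G$ by countably many open bisections $U$ over which $\Sigma$ is trivial. For each, choose a nowhere zero section $f_U$ on $U$ vanishing at infinity. The polar part of $\sigma(f_U)$ implements the partial homeomorphism given by $U$. Hence $\mu$ is quasi-invariant, and conjugation by these polar parts decomposes into isomorphisms
\[\alpha_\gamma:\B(\mathcal H_{s(\gamma)})\to\B(\mathcal H_{r(\gamma)}).\]
Different choices of section differ by scalar functions on overlaps. So $\alpha_\gamma$ is well defined and multiplicative almost everywhere. The commutant $\sigma(A)'$ consists of the $\alpha$-invariant elements of the injective algebra $Q:=\int^\oplus\B(\mathcal H_x)\,d\mu(x)$.

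Suppose $M_\mu$ is injective, and let $P$ be a conditional expectation of $\B(L^2(\G,\Sigma,\mu))$ onto it. Restricting $E\circ P$ to the multiplication operators gives a unital positive map $m:L^\infty(\G)\to D_\mu$. It is $D_\mu$-linear, where $D_\mu$ acts through $r$, and it is equivariant for left translation by bisections. For $y\in Q$, define $\Psi(y)\in Q$ by requiring, for all bounded sections $\xi$ and $\eta$,
\[\langle\Psi(y)_x\xi_x,\eta_x\rangle=m\bigl(\gamma\mapsto\langle\alpha_\gamma(y_{s(\gamma)})\xi_{r(\gamma)},\eta_{r(\gamma)}\rangle\bigr)(x).\]
The map $\Psi$ is a contraction which fixes the invariant elements. Its values are invariant because $m$ is equivariant. Thus $\Psi$ is a conditional expectation of $Q$ onto $\sigma(A)'$. Then $\sigma(A)'$, and hence $\sigma(A)''$, is injective, which is a contradiction.
\end{proof}

\begin{theorem}\label{nogpd}
If $A$ has property \textup{(N)}, then $A$ is nuclear.
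\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{avg} and property (N), there are $\mu$ and a central projection $z\in M_\mu$ with $zM_\mu\cong N$.

The algebra $D_\mu z$ lies in the centralizer of the restriction of $\mu\circ E$ to $zM_\mu$. By Takesaki's theorem, it is the range of a faithful normal conditional expectation.

The unitary normalizers of $D_\mu$ generate $M_\mu$. Indeed, a Borel bisection is a countable disjoint union of pieces, each of which either lies in the isotropy or has disjoint source and range. A partial isometry $v$ of the first kind extends to the unitary normalizer $v+1-v^*v$. One of the second kind extends to $v+v^*+1-v^*v-vv^*$. Hence the unitary normalizers of $D_\mu z$ generate $zM_\mu$. By Fact~\ref{FN}, $D_\mu z$ is not diffuse. So there is a minimal projection $e\in D_\mu$ with $ez\ne0$.

Define a faithful normal state $\varphi$ on $eM_\mu e$ by $E(y)=\varphi(y)e$. If $v$ comes from a bisection, then $eve$ is either zero or a unitary of $eM_\mu e$ which preserves $\varphi$ under conjugation. These elements have weakly dense span, so $\varphi$ is a trace. Thus $ez$ is a non-zero finite projection in the type~III factor $zM_\mu$, which is impossible.
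\end{proof}

\section{Constructions of Simple Pseudo-Cartan Inclusions}\label{simple}

It remains to enlarge $B$ to a simple algebra satisfying the hypotheses of Lemma~\ref{mono} without losing property (N).

\subsection{The Purely Infinite Example}
Let $I:=X\times\bbN$, with $\Gamma$ acting on the first coordinate. Let $\Omega$ be the set of sequences in $I$ which have a tail in common with $(o,1),(o,2),(o,3),\dots$. Define operators on $\ell^2(\Omega)$ by
\[S_i\delta_\omega:=\delta_{i\omega},\qquad g\,\delta_{i\omega}:=\delta_{(gi)\omega}\qquad(i\in I,\ g\in\Gamma).\]
The action of $\Gamma$ is a multiple of $\pi$, so it generates a copy of $B$. Put $\C_\infty:=C^*(B,\{S_i\})$.

\begin{proposition}\label{pinf}
The algebra $\C_\infty$ is unital, separable, simple, purely infinite, exact and non-nuclear. It has a regular MASA and property \textup{(N)}.
\end{proposition}
\begin{proof}
The $S_i$ are isometries with orthogonal ranges, and $gS_i=S_{gi}$. So $\C_\infty$ is a quotient of the Toeplitz--Pimsner algebra of the correspondence $\ell^2(I)\otimes B$, with $B$ acting on the left through $\ell^2(I)$. This action on $\ell^2(I)$ is faithful and contains no non-zero compact operator. For such correspondences over a separable unital algebra, Kumjian proved that the Toeplitz--Pimsner algebra is simple and purely infinite \cite{KumjianCP}. It therefore equals $\C_\infty$. It is exact because $B$ is \cite{Katsura}. It is non-nuclear because compression to the vacuum of the Fock module is a conditional expectation onto $B$.

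The algebra $\C_\infty$ is the closed span of the monomial operators $S_\mu gS_\nu^*$, where $\mu$ and $\nu$ are finite words. The projections $S_\mu S_\mu^*$ separate the points of $\Omega$, so Lemma~\ref{mono} applies.

Let $\sigma$ be a representation and $M:=\sigma(\C_\infty)''$. The projection $e:=1-\sum_i\sigma(S_iS_i^*)$ commutes with $\sigma(B)$. We have $e\sigma(S_\mu gS_\nu^*)e=0$ unless both words are empty. Thus $eMe=\sigma(B)''e$, which is $N$-split by Theorem~\ref{BN}. Off the central support of $e$ we have $\sigma(g)=\sum_i\sigma(S_{gi}S_i^*)$, so that summand is generated by a representation of $\mathcal O_\infty$ and is injective. Now apply Lemma~\ref{perm}.
\end{proof}

\subsection{The Example with a Unique Trace}
We first replace $B$ by a residually finite dimensional algebra.

\begin{lemma}\label{rfd}
There is a unital, separable, exact and non-nuclear $C^*$-algebra $\tilde B$ with property \textup{(N)}, together with a separating sequence of unital representations on spaces $\ell^2(Y_n)$, $Y_n$ finite, such that $\tilde B$ is the closed span of elements which are monomial in all of these representations.
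\end{lemma}
\begin{proof}
Let $\Gamma$ act on $X\times\bbZ$ through the first coordinate. Put $\bar\bbZ:=\bbZ\cup\{\pm\infty\}$, and embed $X\times\bbZ$ in $\oT\times\bar\bbZ$ by $(v,n)\mapsto(v,n-d(o,v))$. For $g\in\Gamma$, the function $v\mapsto d(o,v)-d(o,gv)$ extends continuously to $\oT$. So the action extends to $\oT\times\bar\bbZ$.

The image $\mathcal N$ of $C(\oT\times\bar\bbZ)\rtimes\Gamma$ on $\ell^2(X\times\bbZ)$ is nuclear by Fact~\ref{Ftree}. It contains $B$, and it has the image $\J$ of $C_0(\oT\times\bbZ)\rtimes\Gamma$ as an ideal. The indicator function $P$ of $\oT\times[0,+\infty]$ commutes with $B$ modulo $\J$. Hence
\[\tilde B:=P(B+\J)P\]
is a $C^*$-subalgebra of $\mathcal N$, and $P\J P$ is a nuclear ideal of it. It is the closed span of the monomial operators $PgP$ and $PfgP$, for $g\in\Gamma$ and $f\in C_0(\oT\times\bbZ)$.

The algebra $\tilde B$ acts on $\bigoplus_{n\ge0}\ell^2(Y_n)$, where $Y_n$ is the ball of radius $n$ about $o$, and it preserves each summand. As $n\to\infty$, the $n$th component of $PbP$ converges strongly to $b$, and that of any element of $P\J P$ converges strongly to $0$. So $\tilde B/P\J P\cong B$. The remaining assertions follow from Theorem~\ref{BN} and Lemmas~\ref{corner} and~\ref{perm}.
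\end{proof}

List these representations as $\pi_j:\tilde B\to\B(\ell^2(Z_j))$, $j\ge1$, each occurring infinitely often. Put $I_j:=Z_j\sqcup\{*\}$, and extend $\pi_j(b)$ by zero to $\ell^2(I_j)$. Fix $\omega^0\in\prod_jZ_j$, and let $\Omega'$ be the set of sequences in $\prod_jI_j$ which eventually agree with $\omega^0$.

The UHF algebra $U:=\bigotimes_j\B(\ell^2(I_j))$ acts on $\ell^2(\Omega')$. Let $U_k$ be the product of its first $k$ factors. Regard $\pi_j(b)$, and the projection $f_j$ onto $\delta_*$, as elements of the $j$th factor. For $k\ge0$ define
\[\rho_k(b):=\sum_{j>k}f_{k+1}\cdots f_{j-1}\,\pi_j(b).\]
In words, $b$ acts on the first coordinate after the $k$th which is not $*$. Each $\rho_k$ is a faithful unital representation of $\tilde B$ commuting with $U_k$. For $l>k$,
\begin{equation}\label{rec}
\rho_k(b)=\sum_{j=k+1}^lf_{k+1}\cdots f_{j-1}\,\pi_j(b)+f_{k+1}\cdots f_l\,\rho_l(b).
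\end{equation}
The algebras $A_k:=C^*(\rho_k(\tilde B),U_k)\cong\tilde B\otimes U_k$ therefore increase. Let $\C_1$ be the closure of their union. This is a concrete form of the inductive limits in \cite{Dadarlat}.

\begin{proposition}\label{fin}
The algebra $\C_1$ is unital, separable, simple, exact and non-nuclear. It has a unique tracial state, a regular MASA, and property \textup{(N)}.
\end{proposition}
\begin{proof}
Exactness passes to inductive limits. For $0\ne a\in A_k$, choose $j>k$ with $(\pi_j\otimes\mathrm{id})(a)\ne0$. By \eqref{rec}, $af_{k+1}\cdots f_{j-1}(1-f_j)$ is a non-zero element of $U_j$, so $a$ generates $\C_1$ as an ideal. Every non-zero ideal meets some $A_k$, so $\C_1$ is simple.

The compressions $A_k\to\tilde B$ by $f_1\cdots f_k$ are compatible. They define a unital completely positive left inverse of $\rho_0$. Hence $\C_1$ is not nuclear.

Each $A_k$ has a tracial state, so $\C_1$ has one by compactness. Any tracial state restricts to the trace of $U$, and so its value on $f_{k+1}\cdots f_l$ tends to $0$ as $l\to\infty$. By \eqref{rec} it is determined by its restriction to $U$, which proves uniqueness.

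The map $\rho_k$ sends the spanning elements of Lemma~\ref{rfd} to monomial operators, and the diagonal of $U$ separates the points of $\Omega'$. So Lemma~\ref{mono} applies.

Finally, let $\sigma$ be a representation and $M:=\sigma(\C_1)''$. Put $e_k:=\bigwedge_{j>k}\sigma(f_j)$. This is a finite sum of projections equivalent to $e_0$, so it lies under the central support $z$ of $e_0$. Letting $l\to\infty$ in \eqref{rec} gives $(1-z)M=(1-z)\sigma(U)''$, which is injective. The projection $e_0$ commutes with $\sigma(\rho_0(\tilde B))$, and \eqref{rec} shows that $e_0\sigma(A_k)e_0=\sigma(\rho_0(\tilde B))e_0$ for every $k$. So $e_0Me_0$ is $N$-split, and Lemma~\ref{perm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{pinf} and~\ref{fin} and Lemma~\ref{mono} give the stated properties of the two algebras, together with (1). A separable algebra Morita equivalent to either is non-nuclear, and has property (N) by Lemma~\ref{perm}. So Theorem~\ref{nogpd} gives (3). By Renault's theorem \cite{Renault}, a separable $C^*$-algebra with a Cartan MASA is the reduced algebra of a twist over a second countable \'etale groupoid. Thus (3) implies (2).
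\end{proof}

\section{An Application and a Nuclear Example}\label{apps}

\begin{corollary}\label{ess}
There is a second countable, minimal, effective, ample groupoid $\G$ such that $C^*_{\mathrm{ess}}(\G)$ is simple and is not Morita equivalent to the reduced or full $C^*$-algebra of any twist over a second countable \'etale groupoid.
\end{corollary}
\begin{proof}
The spectrum of $C^*(\{S_\mu S_\mu^*\})$ is the space of finite and infinite words in $I$. The operators $S_\mu gS_\nu^*$ act on it as homeomorphisms between compact open sets. Let $\G$ be their groupoid of germs. It is second countable, ample and effective, and it is minimal because any prefix can be added to any word.

Near an infinite word, each of these homeomorphisms replaces one prefix by another. No element of $\Omega$ is eventually periodic, so the dense orbit $\Omega$ has trivial isotropy. By \cite[Section~7]{KM}, $C^*_{\mathrm{ess}}(\G)$ is simple. The regular representation at a unit with trivial isotropy factors through $C^*_{\mathrm{ess}}(\G)$; see \cite{KM,BM}. At a point of $\Omega$ this representation acts on $\ell^2(\Omega)$ and has image $\C_\infty$. So $C^*_{\mathrm{ess}}(\G)\cong\C_\infty$.
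\end{proof}

Without simplicity, Pitts's question also has a negative answer for nuclear algebras. Homogeneous algebras without Cartan MASAs are discussed in \cite[Section~2]{LR}. The point here is that one of them has a regular MASA. We let the MASA jump between two Pauli matrices, as in an example from \cite[Section~6.1]{Pitts}, across the hypersurface in $S^4$ used by Grove and Ziller \cite{GZ}.

\begin{proposition}\label{homog}
There is a $2$-homogeneous $C^*$-algebra with spectrum $S^4$ which has a pseudo-Cartan subalgebra and no Cartan MASA.
\end{proposition}
\begin{proof}
Let $W:=\Lambda^2_+TS^4$. This oriented Euclidean bundle of rank $3$ is non-trivial, since $p_1(W)\ne0$. Using $SO(3)=\operatorname{Aut}(M_2)$, form the bundle of $2\times2$ matrix algebras whose traceless self-adjoint part is $W$. Let $\C$ be its algebra of sections. A MASA in a fibre is the span of $1$ and a line in $W_x$.

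A conditional expectation onto a MASA of $\C$ is $C(S^4)$-linear. It is therefore a continuous field of idempotents, whose rank is constant and hence equal to $2$. This gives a line subbundle of $W$. All real line and plane bundles over $S^4$ are trivial, so $W$ would be trivial. Thus $\C$ has no Cartan MASA.

Now view $S^4$ as the unit sphere in the traceless symmetric real $3\times3$ matrices, with $SO(3)$ acting by conjugation. The halves $S_\pm:=\{\pm\det\ge0\}$ are equivariant disc bundles over orbits $SO(3)/O(2)$. Every $3$-dimensional real representation of $O(2)$ has an invariant line, so there are invariant line subbundles $\ell_\pm\subseteq W|_{S_\pm}$.

The stabilizer of a point $x\in S_+\cap S_-$ is a Klein four-group. It acts on $T_xS^4$ by the sum of its four characters, and hence on $W_x$ by the sum of its three non-trivial characters. So $\ell_+(x)$ and $\ell_-(x)$ are equal or orthogonal.

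Let $\D$ consist of the sections lying in $\operatorname{span}(1,\ell_+)$ over $S_+$ and in $\operatorname{span}(1,\ell_-)$ over $S_-$. An element commuting with $\D$ satisfies these conditions on the interiors of $S_\pm$, and so everywhere. Thus $\D$ is a MASA. It contains the centre of $\C$, so it meets every non-zero ideal. Near any point, $W$ has a continuous orthonormal frame $w_1,w_2,w_3$ such that each of $\ell_\pm$, where defined, is spanned by one of the $w_i$. For a scalar function $f$ supported in this neighbourhood, $f$ and the $fw_i$ normalize $\D$. A partition of unity shows that these elements span $\C$.
\end{proof}

\section{Questions}\label{ques}

\begin{question}
Does every separable, simple and nuclear $C^*$-algebra with a regular MASA have a Cartan MASA?
\end{question}

Our obstruction lies in the non-injective part of the bidual, so it says nothing here. A Kirchberg algebra has a Cartan MASA if and only if it satisfies the UCT \cite{BL,Li}. A purely infinite counterexample would therefore settle the UCT problem in the negative.

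\begin{question}
Can the algebra in Theorem~\ref{main} be chosen to absorb the Jiang--Su algebra? Can a reduced group $C^*$-algebra have a regular MASA and no Cartan MASA, as Pitts suggests?
\end{question}

\end{document}
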